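\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{applem}{Lemma}
\renewcommand{\theapplem}{\Alph{applem}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathcal{BC}}
\newcommand{\DBC}{\mathcal{DBC}}
\newcommand{\CBC}{\mathcal{CBC}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\cons}{\mathit{cons}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\db}{\mathit{db}}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\gate}[1]{\langle #1\rangle}

\title{Disunification modulo 2-sorted Equational Theories\\ for Cipher-Decipher Block Chaining}
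\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 2-sorted theory of Cipher Block Chaining (CBC) in which
exclusive-or, encryption and decryption are all present, and keys are arbitrary
terms. Its existential theory is shown to be NP-complete. In particular,
systems of equations and disequations between messages of unknown length can be
solved in NP. The proof shows that a solvable system has a solution whose
messages have a number of blocks at most cubic in the size of the system. The
result remains true when messages may be hashed into blocks. It also holds for
the three more restricted theories for which Anantharaman, Bouchard, Narendran
and Rusinowitch studied unification. For equations alone, we give a
polynomial-time reduction from unification modulo any family of chaining modes
to unification modulo the underlying theory of blocks. No reduction of this
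generality exists once disequations are allowed.
\end{abstract}

\noindent\emph{Keywords:} Equational unification, Disunification, Block chaining, Exclusive-or.

\section{Introduction}

A block cipher acts on one block at a time. A longer message is encrypted by
\emph{chaining}: each block is processed together with a value handed over from
the block before it. With messages written as lists, the simplest form of
chaining is
\begin{equation}\label{eq:bc}
\bc(\nil,z)=\nil,\qquad \bc(\cons(x,Y),z)=\cons\bigl(h(x,z),\,\bc(Y,h(x,z))\bigr).
\end{equation}
In the CBC mode, $h(x,z)$ is $e_k(x\oplus z)$, where $\oplus$ is exclusive-or
(XOR) and $e_k$ is encryption under the key $k$. A plaintext $p_1\dots p_n$ is
thus sent as $c_1\dots c_n$, with $c_i=e_k(p_i\oplus c_{i-1})$ and $c_0$ the
initialization vector. The recipient, who has the inverse $d_k$ of $e_k$,
computes $p_i=d_k(c_i)\oplus c_{i-1}$.

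Anantharaman, Bouchard, Narendran and Rusinowitch \cite{ABNR12,ABNR14} studied
unification modulo three theories of this kind. In $\BC_0$ the symbol $h$ is
free. In $\BC_1$ it is interpreted with XOR and one fixed key, and there is no
decryption. In $\DBC$ there is an abstract decryption, and no XOR. They found
unifiability to be polynomial for $\BC_0$ and NP-complete for the other two.
None of these theories has XOR and decryption together, or a second key, and
only equations are solved. Disequations are needed as well, for instance to
express that a test in a protocol fails; Meadows \cite{Meadows} also reduces the
security of a class of modes to disunification problems.

The general methods do not seem to apply here. The combination method of Baader
and Schulz \cite{BS95} requires disjoint signatures, whereas \eqref{eq:bc} mixes
list and block operations. The procedure of Je\.z, Lin, Markgraf and R\"ummer
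\cite{JLMR} for sequence constraints with transducers is confined to
straight-line formulas, and its transducers do not carry a block from one step
to the next. A related problem, the symbolic security of an arbitrary mode built
from XOR and a block cipher, is undecidable \cite{Lin21}.

Let $\CBC$ be the theory with XOR, encryption, decryption and arbitrary keys.
Our main result is the following.

\begin{quote}\itshape
For each of $\CBC$, $\BC_0$, $\BC_1$ and $\DBC$, the existential theory is
NP-complete. A solvable problem in standard form with $n$ list variables has a
solution in which every list has length $O(n^3)$.
\end{quote}

\noindent
We know of no earlier decision procedure for $\CBC$, even for equations, nor of
one for disequations modulo $\BC_1$ or $\DBC$.

The plan is as follows. Section~\ref{sec:prelim} defines the theories.
Section~\ref{sec:unif} deals with equations, for arbitrary modes over an
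arbitrary theory of blocks. The difficulty with disequations is that two lists
might differ for the first time very far from their beginning. The tool for
controlling this is developed in Section~\ref{sec:runs}: a nontrivial relation
with as many CBC encryptions as decryptions can hold only on short lists. The
main result is derived from it in Section~\ref{sec:solve} for $\CBC$ and $\BC_1$,
and is obtained for $\DBC$ and $\BC_0$ in Section~\ref{sec:dbc}. Appendix-1
treats problems without lists. Appendix-2 extends the result on $\CBC$ to free
symbols that turn lists into blocks.

\medskip\noindent
\emph{Note:} Unification modulo $\BC_1$ and modulo $\DBC$ is stated in
\cite{ABNR14} to be finitary. Propositions~\ref{prop:type1} and~\ref{prop:type2}
below show that it is not. Our proofs do not use the inference systems of that
paper, and they confirm its complexity bounds for unifiability.

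\section{Notation and Preliminaries}\label{sec:prelim}

There are two sorts, \emph{elements} (or blocks) and \emph{lists}, with variables
$x,y,z,\dots$ and $U,V,X,\dots$ respectively. An \emph{element theory} $E$ is an
equational theory on the first sort; we always assume infinitely many free
constants. Lists are built with $\nil$ and $\cons$. A \emph{mode} is a symbol $f$
defined by
\[
f(\nil,\bar z)=\nil,\qquad
f(\cons(x,Y),\bar z)=\cons\bigl(o(x,\bar z),\,f(Y,\bar s(x,\bar z))\bigr),
\]
where $o$ is an element term and $\bar s$ is a tuple of element terms. In the
\emph{standard model}, the elements are those of the initial algebra of $E$, and
the lists are the finite sequences of elements. A \emph{chaining theory over $E$}
consists of $E$, the definitions of finitely many modes, and possibly further
equations true in the standard model.

A \emph{solution} is an assignment in the standard model. Every ground list term
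is provably equal to one built with $\nil$ and $\cons$ from element terms. So the
standard model is initial, and a set of equations is unifiable if and only if it
has a solution. A \emph{disunification problem} is a finite set of equations and
disequations. Deciding the \emph{existential theory} means deciding whether a
Boolean combination of equations has a solution.

We shall consider four theories. Each may also have free function symbols on
elements.
\begin{itemize}
\item $\BC_0$ consists of \eqref{eq:bc}, with $h$ free.
\item $\BC_1$ consists of \eqref{eq:bc} with $h(x,z)=e(x\oplus z)$, where $e$ is
free and $\oplus,0$ satisfy the axioms of XOR (those of an abelian group of
exponent~2).
\item $\DBC$ consists of \eqref{eq:bc}, the equations $g(h(x,y),y)=x$ and
$\db(\bc(X,y),y)=X$, and
\[\db(\nil,z)=\nil,\qquad \db(\cons(x,Y),z)=\cons(g(x,z),\db(Y,x)).\]
\item $\CBC$ has the axioms of XOR and two binary symbols $e_k(x)$, $d_k(x)$,
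with $d_k(e_k(x))=x=e_k(d_k(x))$; the key $k$ is any element. Its modes $\bc_k$
and $\db_k$ are defined as above, with $h(x,z)=e_k(x\oplus z)$ and
$g(x,z)=d_k(x)\oplus z$. We include the laws
$\db_k(\bc_k(X,z),z)=X=\bc_k(\db_k(X,z),z)$.
\end{itemize}

By naming subterms, a problem is put into \emph{standard form} in polynomial
time. Its list equations then have the forms $U=V$, $U=\nil$, $U=\cons(x,V)$ and
$U=f(V,\bar z)$, where all arguments are variables, and its list disequations
have the form $U\ne V$. We write $n$ for the number of list variables. Linking
two list variables whenever they occur in the same equation divides them into
\emph{components}. In a solution, lengths within a component differ by at most
$n-1$.

Let $\A$ be the algebra of elements of $\CBC$. By the usual normal forms, $\A$
is a vector space over $\F$ with a basis of \emph{atoms}. These are the terms
$f(t_1,\dots,t_r)$ with $f$ free and $r\ge0$, the terms $e_k(t)$ where $t$ is not
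an atom $d_k(\cdot)$, and the terms $d_k(t)$ where $t$ is not an atom
$e_k(\cdot)$. We order the atoms by size, breaking ties arbitrarily. The
\emph{leading atom} of a nonzero element is the largest one in its expansion.
The elements of $\BC_1$ form the part of $\A$ generated without $d$ and with one
constant key.

A \emph{gate} is a pair $(k,x)\in\A^2$; its \emph{input} is $x$ and its
\emph{output} is $d_k(x)$. The \emph{atom of the gate} is the input if this is an
atom $e_k(\cdot)$, and the output otherwise. It determines the gate, and it
exceeds all the atoms on the opposite side. This gives at once:

\begin{lem}\label{lem:gates}
Let $s$ and $t$ be the sums of the inputs and of the outputs of a nonempty finite
set of gates, and let $\alpha$ be the largest atom of these gates. If $\alpha$
has root $e$, it is the leading atom of $s$ and exceeds every atom of $t$. If
$\alpha$ has root $d$, the same holds with $s$ and $t$ exchanged.
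\end{lem}

\section{Unification modulo a Chaining Theory}\label{sec:unif}

\begin{prop}\label{prop:transfer}
Fix a chaining theory over $E$. Given a unification problem, one can in
polynomial time either reject it correctly, or compute an $E$-unification problem
that is solvable if and only if the given problem is.
\end{prop}

\begin{proof}
Take the problem in standard form. Each list equation implies one of $|U|=0$,
$|U|=|V|$ and $|U|=|V|+1$. By propagation in each component, we find either that
these constraints have no solution in $\mathbb N$, and reject, or their least
solution $\ell$. We have $\ell(U)<n$ for all $U$. Any other solution of the
constraints adds to $\ell$ a number $t\ge0$ that is constant on each component.

Given a solution of the problem, delete the last $t$ blocks of every list in each
component. A mode commutes with this deletion, since its $i$th output block
depends only on $\bar z$ and the first $i$ input blocks. An equation
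$U=\cons(x,V)$ is preserved because $t\le|V|$, and $U=\nil$ forces $t=0$. So the
problem, if solvable, has a solution with lengths $\ell$. Replace each $U$ by
$\ell(U)$ element variables and unfold the modes, naming the intermediate values
of $\bar z$ by new variables. The result is the required problem.
\end{proof}

\begin{cor}\label{cor:unif}
Unifiability is in P for $\BC_0$. It is in NP for $\BC_1$ and $\DBC$. It is
NP-complete for $\CBC$, and remains so when any finite set of further modes is
added.
\end{cor}

\begin{proof}
The upper bounds follow from syntactic unification and from Appendix-1. For the
lower bound, let $k,a,b,c$ be distinct constants and consider
\[
x\oplus y\oplus z=a\oplus b\oplus c,\qquad
e_k(x)\oplus e_k(y)\oplus e_k(z)=e_k(a)\oplus e_k(b)\oplus e_k(c).
\]
By Lemma~\ref{lem:gates}, the six gates with inputs $e_k(x),\dots,e_k(c)$ must be
equal in pairs. So these equations say that $(x,y,z)$ is a permutation of
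$(a,b,c)$. One such pair of equations for each vertex expresses that a cubic
graph is 3-edge-colourable, which is NP-hard to decide \cite{Holyer}.
\end{proof}

The further modes may include ECB, CFB, OFB and, with a free successor symbol,
CTR. Proposition~\ref{prop:transfer} says nothing about complete sets of
unifiers, and these need not be finite.

\begin{prop}\label{prop:type1}
Unification is not finitary modulo $\BC_1$, nor modulo $\CBC$.
\end{prop}

\begin{proof}
Fix a key and put $z_0=e(0)$, so that $h(z_0,z_0)=z_0$. The equation
$U=\bc(U,x)$ has the solution $x=z_0$, $U=[z_0,\dots,z_0]$, of any length. It
suffices to show that each unifier fixes the length of $U$. Consider the model in
which a list is a finite sequence followed by a tail in $\{\nil\}\cup\mathbb Z$,
where $\bc$ adds 1 to an integer tail and $\db$ subtracts 1. If the term
substituted for $U$ contained a list variable, then giving that variable an
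integer tail would falsify the equation in this model.
\end{proof}

In particular, $\{U=\bc(U,x),\ U=\cons(y,V)\}$ is solvable modulo $\BC_1$,
although rule (L3.c) of \cite{ABNR14} would set $U$ to $\nil$.

\begin{rem}\label{rem:undec}
Proposition~\ref{prop:transfer} has no analogue for disequations. Take a
deterministic Turing machine with undecidable halting problem, and code its
configurations by constructor terms. Let $E$ consist of non-overlapping rules for
two symbols: $\mathit{step}$ performs a transition, and $\mathit{halted}$ returns
$\mathit{yes}$ or $\mathit{no}$ according to the state. The right-hand sides
contain only constructors and variables. So basic narrowing terminates and
yields finite complete sets of unifiers \cite{Hullot}, from which
$E$-disunification is decidable. Let the mode $f$ output $\mathit{halted}(z)$ and
pass on $\mathit{step}(z)$, and let $f'$ always output $\mathit{no}$. Then
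$f(X,c)\ne f'(X,c)$ is solvable if and only if the machine halts from $c$. The
following sections must therefore use properties specific to CBC.
\end{rem}

\section{Runs of the CBC Recurrence}\label{sec:runs}

Beyond the first block, the equivalent equations $U=\bc_k(V,z)$ and
$V=\db_k(U,z)$ amount to a recurrence that does not mention $z$. We refer to
positions in a list as \emph{times}.

\begin{defi}
A \emph{network} is a finite directed graph, possibly with loops and multiple
edges, whose edges are labelled by keys in $\A$. A \emph{run} on an integer
interval $[a,b]$ gives each vertex $u$ values $u_a,\dots,u_b\in\A$ such that, for
each edge $u\edge{k}v$,
\begin{equation}\label{eq:run}
v_i=d_k(u_i)\oplus u_{i-1}\qquad(a<i\le b).
\end{equation}
Two vertices \emph{agree} at time $i$ if their values at that time are equal.
\end{defi}

Since $d_k$ is a bijective function, we have two facts.
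\begin{itemize}
\item[(O)] If $u\edge{k}v$ and $u'\edge{k}v'$, and $u,u'$ agree at times $i-1$
and $i$, then $v,v'$ agree at time $i$.
\item[(I)] If $u\edge{k}v$ and $u'\edge{k}v$, then $u,u'$ agree at all times or
at no time.
\end{itemize}

A \emph{line} of length $\ell\ge1$ is a network whose underlying undirected graph
is a simple path with $\ell$ edges. We order its vertices from left to right.
Each vertex gets a \emph{level} in $[0,\ell]$, in such a way that every edge goes
up by one level. An inner vertex is a \emph{valley} if both its edges leave it.
It is a \emph{$k$-peak}, or simply a \emph{peak}, if both its edges enter it and
have the same key $k$; its two neighbours are then its \emph{feet}. A run on a
line is \emph{reduced} if
\begin{itemize}
\item[(R1)] the two edges at each valley have different keys, and
\item[(R2)] the two feet of each peak agree at no time.
\end{itemize}

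\begin{prop}\label{prop:key}
Suppose that a line of length $\ell$ has both ends on the same level, and carries
a reduced run on $[a,b]$ in which the ends agree at all times. Then
$b-a\le9\ell^3$.
\end{prop}

\begin{exa}
Agreement at many times would not suffice. Take the line
$u\to v\to w\leftarrow v'\leftarrow u'$ with a single key, and give $u,v,w$ the
constant value $z_0=e(0)$. Choose $v'_0\ne z_0$ and put
$v'_i=e(z_0\oplus v'_{i-1})$. Put $u'_i=z_0$ for even $i$ and $u'_i=v'_{i+1}$ for
odd $i$. This run is reduced and arbitrarily long, and the ends agree at every
even time.
\end{exa}

\subsection{Linearizing the Recurrence}

Let $M$ be the $\F$-vector space with a basis vector $\gate{k,x}$ for each gate.
Let $M[\lambda^{\pm1}]$ be the space of Laurent polynomials with coefficients in
$M$. The following map is an analogue of the free derivative of Fox \cite{Fox}.

\begin{lem}\label{lem:phi}
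There is a linear map $\varphi:\A\to M[\lambda^{\pm1}]$ such that
$\varphi(d_k(x))=\lambda\varphi(x)+\gate{k,x}$ for all $k,x\in\A$.
\end{lem}

\begin{proof}
Make $\A\times M[\lambda^{\pm1}]$ a model of the element theory as follows. XOR
acts componentwise, the free symbols return $0$ in the second component, and
\[
d_{(k,p)}(x,q)=\bigl(d_k(x),\,\lambda q+\gate{k,x}\bigr).
\]
This map is bijective in $(x,q)$, and $e_{(k,p)}$ is defined as its inverse.
Since $\A$ is initial, it has a homomorphism into this model, whose first
component is the identity. Take for $\varphi$ the second component.
\end{proof}

Fix a line and a run as in Proposition~\ref{prop:key}. For a set $F$ of edges and
$a<i\le b$, put
\[
m_i(F)=\sum_{(u\edge{k}v)\in F}\gate{k,u_i}\ \in M .
\]
If $m_i(F)=0$, every gate occurs an even number of times in this sum. Then $|F|$
is even, and the values at time $i$ of the sources of the edges of $F$ add up
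to~$0$. A \emph{layer} is the set of all edges with a given key and a given
source level.

Let $D$ act on sequences by $(Df)_i=\lambda f_i+f_{i-1}$. For an edge
$\varepsilon$ from $u$ to $v$, Lemma~\ref{lem:phi} turns \eqref{eq:run} into
\[
\varphi(v)+D\varphi(u)=m(\{\varepsilon\}).
\]
Let $B=\{w_1<\dots<w_{2c}\}$ be a set of vertices on one level $\beta$. Write
$\gamma(B)$ for the set of edges in the segments $[w_1,w_2],\dots,
[w_{2c-1},w_{2c}]$, and $\gamma_j(B)$ for those among them whose target has level
$j$. Apply $D^{\ell-j}$ to the equation of each edge of $\gamma_j(B)$, and add
everything up. The inner vertices of the segments cancel, and we get
\begin{equation}\label{eq:tele}
D^{\ell-\beta}\sum_{w\in B}\varphi(w)=\sum_{j=1}^{\ell}D^{\ell-j}\,m(\gamma_j(B))
\qquad\text{at all times in }[a+\ell,b].
\end{equation}

\begin{lem}\label{lem:layers}
Let $K$ be a set of keys, and let $\pi$ be the projection that keeps the gates
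with key in $K$ and kills the others. Suppose that the image under $\pi$ of the
left side of \eqref{eq:tele} vanishes on $[s,t]\subseteq[a+\ell,b]$. Then
$m_i(\gamma(B)\cap\Lambda)=0$ for all $i\in[s+\ell,t]$ and all layers $\Lambda$
with key in $K$.
\end{lem}

\begin{proof}
Put $\mu^j_i=\pi m_i(\gamma_j(B))$. The coefficient of $\lambda^{\ell-j}$ at time
$i$ on the right side is
\[
\mu^j_i+\sum_{j'<j}\binom{\ell-j'}{j-j'}\mu^{j'}_{i-(j-j')}.
\]
By induction on $j$, the sequence $\mu^j$ vanishes on $[s+j-1,t]$. Different keys
involve different basis vectors of $M$, so each key can be taken separately.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Note that $\ell$ is even, so $\ell\ge2$. We first set aside a few exceptional
times, and then show that there is no long interval without them.

\medskip\noindent\emph{Step 1: Good times.}
The sets $J$ of peaks form an $\F$-vector space of dimension $q\le\ell/2$. Let
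$m_i(J)$ stand for $m_i$ of the set of edges entering the peaks of $J$. Let
$\delta_i(J)$ be the sum, over these peaks, of the values of both feet at time
$i$. Put $\psi_i(J)=\lambda^i\varphi(\delta_i(J))$. All three are linear in $J$.
The feet $u,u'$ of a $k$-peak satisfy
$u_{i-1}\oplus u'_{i-1}=d_k(u_i)\oplus d_k(u'_i)$, and therefore
\begin{equation}\label{eq:psi}
\psi_{i-1}(J)=\psi_i(J)+\lambda^{i-1}m_i(J).
\end{equation}

Let $Z_i=\{J: m_i(J)=0\}$. If $J\in Z_i$, then $\delta_i(J)=0$, so
$\psi_i(J)=\psi_{i-1}(J)=0$. Summing \eqref{eq:psi} now shows the following. If
$J\in Z_i\setminus Z_{i+1}$, the lowest exponent of $\psi_b(J)$ is $i$. If
$J\in Z_{i+1}\setminus Z_i$, the highest exponent of $\psi_a(J)$ is $i-1$.
Laurent polynomials with distinct lowest exponents are linearly independent, and
likewise for highest exponents. Hence $Z_i\ne Z_{i+1}$ for at most $2q$ values
of~$i$.

Let $\pi_k$ be the projection that kills exactly the gates with key $k$. If $J$
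consists of $k$-peaks, then $\pi_k\psi_i(J)$ does not depend on $i$, by
\eqref{eq:psi}. Let $C_k$ be the space formed by these elements. Let $H$ be the
set of highest exponents of the nonzero elements of all the $C_k$. Then
$|H|\le\sum_k\dim C_k\le q$.

Call a time $i$ with $a<i<b$ \emph{good} if $Z_i=Z_{i+1}$ and $|i-\eta|>\ell$ for
all $\eta\in H$. The other times strictly between $a$ and $b$ number at most
$q(2\ell+3)$, and they form at most $3q$ intervals. So the good times form at
most $3q+1\le2\ell$ intervals. We show below that each of these has at most
$2\ell(\ell+2)\le4\ell^2$ members. It then follows that
\[
b-a\le1+8\ell^3+\ell(2\ell+3)/2\le9\ell^3 .
\]

\noindent\emph{Step 2: A descent.}
Suppose that $[s,t]$ consists of good times and that $t-s\ge2\ell(\ell+2)$. On
this interval $Z_i$ is a fixed space $Z$. Define the \emph{width} of a nonempty
set of edges as the distance between its leftmost and rightmost sources. We
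construct nonempty sets $F_1,\dots,F_{\ell+2}$ of strictly decreasing width, each
contained in a layer, such that
\[
m_i(F_r)=0\qquad\text{for all } i\in[s+2\ell r,\,t].
\]
This is absurd, since all widths lie in $[0,\ell]$.

To begin, apply Lemma~\ref{lem:layers} with $B$ the two ends of the line and $K$
the set of all keys. It shows that any nonempty layer can serve as $F_1$.

Given $F_r$ with $r\le\ell+1$, put $s'=s+2\ell r$. By (R1), distinct edges of
$F_r$ have distinct sources. These sources form a set $B=\{w_1<\dots<w_{2c}\}$ on
one level $\beta$, and their values add up to $0$ on $[s',t]$. The left side of
\eqref{eq:tele} thus vanishes on $[s'+\ell,t]$. By Lemma~\ref{lem:layers},
\begin{equation}\label{eq:even}
m_i(\gamma(B)\cap\Lambda)=0\qquad\text{for every layer $\Lambda$ and all }i\in[s'+2\ell,t].
\end{equation}
Only one edge of $\gamma(B)$ touches $w_1$. If $\gamma(B)$ meets two layers, one
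of the two intersections omits this edge. That intersection has smaller width
than $F_r$, and we take it as $F_{r+1}$.

\medskip\noindent\emph{Step 3: The case of a single layer.}
Suppose now that $\gamma(B)$ lies in one layer, with key $k$. By (R1), its
segments contain no valley, so each consists of a $k$-peak and its two feet. By
\eqref{eq:even}, the set of these peaks belongs to $Z$. Let $J$ be a minimal
nonempty subset of it belonging to $Z$. By (R2), $|J|\ge2$.

For $i\in[s,t]$, form a multigraph on elements of $\A$, with an edge
$\{u_i,u'_i\}$ for each peak of $J$ with feet $u,u'$. All degrees are even, since
$J\in Z_i$. Each connected component therefore gives a member of $Z_i=Z$. By the
minimality of $J$, the multigraph is connected, apart from isolated vertices.

Let $p$ be the right foot of the first peak of $J$, and $p'$ the left foot of the
second. Summing along a path in the multigraph, we get
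$p_i\oplus p'_i=\delta_i(J_i)$ for some $J_i\subseteq J$. Hence
\[
f_i:=\pi_k\bigl(\varphi(p_i)+\varphi(p'_i)\bigr)\in\lambda^{-i}C_k\qquad(i\in[s,t]).
\]
By the definition of $D$, this gives
$(D^{\ell-\beta}f)_i\in\lambda^{\ell-\beta-i}C_k$ for $i\in[s+\ell,t]$.

Between the two peaks there is a valley. By (R1), one of its edges has a key
other than $k$, and this edge must lie in the segment $[p,p']$. In particular
$p<p'$. By \eqref{eq:tele} for the set $\{p,p'\}$, all exponents of
$(D^{\ell-\beta}f)_i$ lie in $[0,\ell-1]$. If this polynomial were nonzero, we
would have $0\le\eta+\ell-\beta-i\le\ell-1$ for some $\eta\in H$. Then
$|i-\eta|\le\ell$, which is impossible as $i$ is good. So $D^{\ell-\beta}f$
vanishes on $[s+\ell,t]$.

By Lemma~\ref{lem:layers}, $m_i(\gamma(\{p,p'\})\cap\Lambda)=0$ on $[s+2\ell,t]$
for every layer $\Lambda$ with key other than $k$. We have just seen that one of
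these intersections is nonempty. Its width is smaller than that of $F_r$, because
$w_1<p<p'<w_{2c}$. We take it as $F_{r+1}$. This completes the descent and the
proof. \qed

\section{Solving a $\CBC$-Disunification Problem}\label{sec:solve}

A \emph{walk} in a network may traverse edges in either direction. Its
\emph{gain} is the number of forward steps minus the number of backward steps.
Proposition~\ref{prop:key} concerns walks of gain zero. For the other walks we
use the following fact.

\begin{lem}\label{lem:unique}
Let $\theta$ be a composite of translations $x\mapsto x\oplus t$ and of maps
$d_k$ and $e_k$, in which the numbers of $d$'s and of $e$'s differ. Then $\theta$
has at most one fixed point in $\A$.
\end{lem}

\begin{proof}
Define a graph $\Gamma$ on $\A\setminus\{0\}$. For each key $k$ and each unordered
pair $y\ne y'$, it has an edge from $y\oplus y'$ to $d_k(y)\oplus d_k(y')$. By
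Lemma~\ref{lem:gates}, the two ends of an edge have different leading atoms.
Moreover, the end with the larger leading atom determines the edge. Indeed, that
atom gives $k$, the direction of the edge and one of $y,y'$; the end itself then
gives the other. A vertex with largest leading atom on a cycle would contradict
this, so $\Gamma$ is a forest, and all its closed walks have gain zero.

Translations preserve differences. Following two distinct fixed points through
the factors of $\theta$ would thus give a closed walk in $\Gamma$ of nonzero gain.
\end{proof}

\subsection{Separating Lists Early}

The next proof uses the standard facts on fundamental groups and coverings of
graphs, in the manner of Stallings \cite{Stallings}.

\begin{prop}\label{prop:early}
Let $G$ be a connected network with at most $n$ vertices, carrying a run on
$[a,N]$. Put $T=a+5000n^3$ and assume $N\ge T+n$. There is a run on $[a,N]$ that
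coincides with the given one on $[a,T]$ and has the following property: two
vertices that disagree at some time in the given run disagree, in the new run, at
some time not later than $T+n$. If the key and the given values are those of
$\BC_1$, the new values can be taken in $\BC_1$ too.
\end{prop}

\begin{proof}
Write $u\sim_c v$ if $u$ and $v$ agree on $[c,T]$. These equivalences get coarser
as $c$ grows, so $\sim_{a'}$ equals $\sim_{a'+1}$ for some $a'\in[a,a+n-1]$. Call
this equivalence $\sim$. Let $G'$ be the quotient of $G$ by $\sim$, where edges
with the same source, key and target are merged. It carries a run on $[a',T]$.

By (O) and the choice of $a'$, distinct edges leaving a vertex of $G'$ have
distinct keys. By (I), distinct edges with the same key entering a vertex of $G'$
have sources that agree at no time in $[a',T]$. So every nonempty walk in $G'$
without backtracking unfolds into a line with a reduced run. Since
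$T-a'>9(8n)^3$, Proposition~\ref{prop:key} shows that no such walk of length at
most $8n$ is both closed and of gain zero.

At any base vertex, the free group $\pi_1(G')$ has a basis of closed walks of
length less than $2n$, obtained from a spanning tree. The commutator of two basis
elements would be nontrivial, of gain zero and of length less than $8n$. Hence
$\pi_1(G')$ is either trivial, or cyclic with a generator of nonzero gain.

Given the values at time $i-1$, an edge $u\edge{k}v$ defines the permutation
$x\mapsto d_k(x)\oplus u_{i-1}$ of $\A$. By composing these permutations and their
inverses, every walk $w$ defines a permutation $\theta_w$, which is unchanged by
the removal of backtracking. If $w$ goes from $X$ to $Y$, then
$Y_i=\theta_w(X_i)$. If the values at time $i-1$ descend to a quotient of $G$,
then $\theta_w$ depends only on the image of $w$ in that quotient.

\medskip\noindent\emph{Case 1: the map $\pi_1(G)\to\pi_1(G')$ is nontrivial.}
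We show by induction on $i\ge T$ that $X\sim Y$ implies $X_i=Y_i$. The given run
then already has the required property.

Assume the claim at time $i-1$. Let $w$ generate $\pi_1(G')$ at the class of $X$.
Some closed walk of $G$ at $X$ maps to $w^r$ with $r\ne0$, so $X_i$ is a fixed
point of $\theta_w^r$. Then $\theta_w(X_i)$ is also a fixed point of
$\theta_w^r$. By Lemma~\ref{lem:unique}, $\theta_w(X_i)=X_i$. A walk from $X$ to
$Y$ maps to a power of $w$, so $Y_i=X_i$.

\medskip\noindent\emph{Case 2: this map is trivial.}
Then $G$ lifts to the universal cover of $G'$. Its image there is a tree $G''$
with at most $n$ vertices, and the run descends to $G''$ on $[a',T]$. It also
descends at each later time, by induction, because a closed walk in a tree
defines the identity permutation. So two vertices that disagree after time $T$
have distinct images in $G''$.

Choose a root in $G''$, and a constant $\kappa$ that occurs in no key and in no
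given value. At each time after $T$, give the root the value $\kappa$, and
compute the other values from \eqref{eq:run} along the tree. Pulled back to $G$,
this is a run. It remains to show that distinct vertices $X,Y$ of $G''$ disagree
at time $T+1$.

Let $w$ be the path from $X$ to $Y$, and $w_0$ the path from the root to $X$.
Agreement would mean that $\theta_w\theta_{w_0}(\kappa)=\theta_{w_0}(\kappa)$.
Substituting $\theta_{w_0}^{-1}(\kappa)$ for $\kappa$ would give
$\theta_w(\kappa)=\kappa$.

Follow $w$, starting from the value $\kappa$. We claim that after $j$ steps the
value is $\alpha_j\oplus t_j$, where $t_j$ does not contain $\kappa$ and
$\alpha_j$ is an atom containing $\kappa$ at depth $j$. A forward step along
$u\edge{k}v$ gives $\alpha_{j+1}=d_k(\alpha_j\oplus t_j)$ and $t_{j+1}=u_T$. This
term can fail to be an atom only if the previous step went backward along an edge
with key $k$, and (R1) excludes that. A backward step along $u\edge{k}v$ gives
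$\alpha_{j+1}=e_k(\alpha_j\oplus t_j\oplus u_T)$ and $t_{j+1}=0$. This term can
fail to be an atom only if the previous step went forward along an edge
$u'\edge{k}v$ with $u'_T=u_T$, and (R2) excludes that. Here (R1) and (R2) hold
because $w$ projects to a walk of $G'$ without backtracking. The claim follows,
and so $\theta_w(\kappa)\ne\kappa$.

Finally, for $\BC_1$ there is just one key, so each vertex of $G''$ has at most
one outgoing edge. Take the unique sink as the root. All other new values are
then computed as $u_i=e(v_i\oplus u_{i-1})$, and they are elements of $\BC_1$.
\end{proof}

\subsection{Disunification is NP-Complete}

\begin{prop}\label{prop:short}
A solvable disunification problem in standard form, modulo $\CBC$ or $\BC_1$, has
a solution in which all lists have length at most $5000n^3+n^2+2n$.
\end{prop}

\begin{proof}
Take a solution, and a component whose greatest length $N$ exceeds the bound.
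Number the blocks of each of its lists so that the last block has number $N$.
Every first block then has a number in $[1,n]$.

The equations of the component impose three kinds of conditions. There are
conditions that involve only element variables and blocks numbered at most $n$.
Each equation $U=V$ or $U=\cons(x,V)$ imposes $U_i=V_i$ for $i\ge n$. Each
equation $U=\bc_k(V,z)$ or $V=\db_k(U,z)$ imposes \eqref{eq:run} for $i>n$.
Identify the variables related by equations of the former type, and draw an edge
$U\edge{k}V$ for each equation of the latter type, labelled by the value of the
key. We get a connected network with a run on $[n,N]$. All the equations remain
true if this run is replaced by another one, on an interval $[n,N']$, with the
same values at time $n$.

Apply Proposition~\ref{prop:early} with $a=n$, and cut the new run at a time $N'$
with $T+n<N'\le T+n+n^2$. Choose $N'$ so that no list of the component gets the
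same length as a list outside it. This excludes fewer than $n^2$ values of $N'$.

The element variables are unchanged. A disequation with exactly one side in the
component now holds because the lengths differ. Consider a disequation with both
sides in the component. If their lengths were different, they still are.
Otherwise the two sides differed at some position, and they still differ at some
position not later than $T+n$. So we again have a solution. Repeat this for each
component that is too long.
\end{proof}

\begin{prop}\label{prop:main}
The existential theories of $\CBC$ and of $\BC_1$ are NP-complete. They are
NP-hard already for conjunctions of equations and disequations.
\end{prop}

\begin{proof}
Guess truth values for the atomic formulas that make the formula true, and put
the resulting problem in standard form. Guess lengths within the bound of
Proposition~\ref{prop:short}, and check the length constraints. For each
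disequation between lists of equal length, guess a position at which they differ.
Unfolding as in Proposition~\ref{prop:transfer} leaves a problem of polynomial
size on elements, and Lemma~\ref{lem:A} applies.

For hardness we reduce from 3-SAT, using one constant key. Note that
$\bc(X,y)=\bc(X,y')$ holds if and only if $X=\nil$ or $y=y'$. Take a list variable
$X_L$ for each literal $L$, and read $X_L=\nil$ as ``$L$ is true''. For each
propositional variable $P$, the disequation $X_P\ne X_{\neg P}$ prevents $P$ and
$\neg P$ from both being true, and it holds if exactly one of them is. For each
clause $L_1\vee L_2\vee L_3$, write
\[
\bc(X_{L_j},y_{j-1})=\bc(X_{L_j},y_j)\qquad(j=1,2,3),
\]
where $y_0,y_3$ are distinct constants and $y_1,y_2$ are new variables. These
equations can be satisfied if and only if some $X_{L_j}$ is $\nil$.
\end{proof}

\section{The Generic Cipher-Decipher Scheme}\label{sec:dbc}

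We turn to $\DBC$ and $\BC_0$. The elements of $\DBC$ are the terms irreducible
under $g(h(x,y),y)\to x$, and those of $\BC_0$ are the ones without $g$. The
function $g$ is not injective in its first argument, so the preceding proof does
not apply. There are no keys, however, and this allows a direct argument.

In this section, an edge $u\to v$ of a network requires $v_i=g(u_i,u_{i-1})$.
Some vertices with an outgoing edge are \emph{marked}, and for these $u_i$ must in
addition have the form $h(\cdot,u_{i-1})$. Beyond the first block, the equation
$V=\db(U,z)$ is expressed by an edge $U\to V$. The equation $U=\bc(V,z)$ is
expressed by the same edge together with a mark on $U$.

\begin{prop}\label{prop:early2}
Proposition~\ref{prop:early} holds for these networks. For networks arising from
$\BC_0$, the run can be left unchanged.
\end{prop}

\begin{proof}
Two successors of the same vertex agree from time $a+1$ on. Identify them,
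keeping any marks, and repeat with $a+1$ in place of $a$. After fewer than $n$
steps we have a network in which each vertex has at most one successor, with a
run on $[a+n,N]$. It suffices to modify this run after time $T$.

Define $\deg h(s,t)=\deg s-1$ and $\deg g(s,t)=\deg s+1$, and let all other terms
have degree $0$. This is compatible with the rewrite rule, and the degree of the
value increases by one along each edge. So the network has no cycle: it is a tree
directed towards a root. Moreover, vertices that agree at some time after $a+n$
have the same depth. Call a vertex \emph{open} if the path from it to the root,
including the vertex itself, has no mark. The root is open.

Suppose that $X,Y$ agree on $[a+n,T]$ but disagree later. Their $j$th successors
$X^j,Y^j$ agree at time $T$, for every $j$. Let $i>T$ be the first time at which
some pair $X^j,Y^j$ disagrees, and take $j$ maximal for this $i$. These two
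vertices are distinct and of the same depth, so neither is the root. With $z$
their common value at time $i-1$, we have $g(X^j_i,z)=g(Y^j_i,z)$. Hence $X^j_i$
and $Y^j_i$ are not both of the form $h(\cdot,z)$; say $Y^j_i$ is not. Then $Y^j$
is unmarked, and all later vertices on its path to the root have values with root
symbol $g$ at time $i$. So $Y^j$ is open. For $\BC_0$ this cannot happen, since
every vertex but the root is marked. This proves the second assertion.

For the new run, choose an open vertex $P$ at each time $t>T$, in such a way that
every open vertex is chosen at some time in $[T+1,T+n]$. Give $P$ a constant as
its value, and compute the values on its path to the root using $g$. Give every
other vertex $u$, with successor $v$, the value $h(v_t,u_{t-1})$. All edges and
marks are respected.

At the time $t\le T+n$ when $Y^j$ is chosen, its value is a constant, while that
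of $X^j$ has root symbol $h$. The values $X^j_t$ and $Y^j_t$ are computed in the
same way from the values of $X$ and $Y$ on $[t-j,t]$. So $X$ and $Y$ disagree
somewhere in this interval.
\end{proof}

\begin{prop}\label{prop:main2}
Propositions~\ref{prop:short} and~\ref{prop:main} hold also for $\DBC$ and for
$\BC_0$.
\end{prop}

\begin{proof}
Use Proposition~\ref{prop:early2} in place of Proposition~\ref{prop:early}, and
Lemma~\ref{lem:B} in place of Lemma~\ref{lem:A}. The reduction from 3-SAT is
unchanged.
\end{proof}

\begin{prop}\label{prop:type2}
Unification modulo $\DBC$ is not finitary.
\end{prop}

\begin{proof}
Consider $\db(V,x)=\db(W,y)$. Let $v_0,w_0$ be constants. For odd $i$, let $v_i$
be a constant and put $w_i=h(g(v_i,v_{i-1}),w_{i-1})$. For even $i>0$, do the same
with the roles of $v$ and $w$ exchanged. For each $N$, we get a solution
$\sigma_N$ with $x=v_0$, $y=w_0$, $V=[v_1,\dots,v_N]$ and $W=[w_1,\dots,w_N]$. We
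show that any unifier has only finitely many $\sigma_N$ as instances.

The equations of $\DBC$, oriented from left to right, form a convergent system
\cite{ABNR14}. In normal form, a unifier gives $V$ and $W$ the same number $m$ of
explicit blocks, followed by tails $R$ and $R'$. Either both tails are $\nil$,
which fixes $N$, or both are built from a list variable with $\bc$ and $\db$. In
the second case we have $\db(R,s)=\db(R',s')$ for some terms $s,s'$. Then either
$R$ or $R'$ has root symbol $\bc$, or both sides are irreducible and $R=R'$. So
in every ground instance, the blocks after the $m$th all have root symbol $h$ in
$V$, or all have it in $W$, or are common to $V$ and $W$. None of this holds for
$\sigma_N$ when $N\ge m+2$.
\end{proof}

\section{Conclusion}

Equations modulo a chaining theory are no harder than equations modulo its
element theory, whatever the modes are. Disequations can make the problem
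undecidable, but they do not do so for CBC. With XOR, decryption and arbitrary
keys, the whole existential theory is NP-complete, and the same holds for the
three theories of \cite{ABNR14}. Three of these four theories are not finitary,
so a protocol analysis tool would have to keep list equations as constraints
instead of enumerating unifiers. Proposition~\ref{prop:main} provides the
satisfiability test that this requires.

Several questions are left open. We have not tried to optimize the cubic bound on
lengths, and we do not know whether a linear bound holds. We have not determined
whether the three non-finitary theories are infinitary or of type zero. Formulas
with quantifier alternation, and disequations that mix CBC with other modes, are
not covered by our results.

\section*{Appendix-1: Disunification on Elements}

These are disjoint combinations and collapsing theories of a familiar kind
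(cf.\ \cite{BS95,Hullot}). We give direct proofs of the bounds that we need.

\begin{applem}\label{lem:A}
Solvability of equations and disequations between elements is in NP for $\CBC$
and for $\BC_1$.
\end{applem}

\begin{proof}
We treat $\CBC$; for $\BC_1$ the proof is the same, with $e$ a free symbol.
Flatten the problem into linear equations, equations $y=f(\bar x)$ with $f$ free,
equations $y=d_k(x)$, and disequations between variables. Fix a solution, and let
$W$ be the set of values of the variables. In each nonlinear equation, one value
is an atom whose arguments are the other values: it is $y$ for a free symbol, and
the atom of the gate otherwise. Call these atoms \emph{principal}. Let $\Theta$
consist of the principal atoms, together with one atom of $w\oplus w'$ for each
pair $w\ne w'$ in $W$.

Define a linear map $\rho:\A\to\A$ by recursion on atoms. Atoms outside $\Theta$
go to $0$. The non-principal atoms of $\Theta$ go to distinct new constants. A
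principal atom $F(t_1,\dots,t_r)$ goes to $F(\rho t_1,\dots,\rho t_r)$. Composing
the solution with $\rho$ preserves all the equations.

We show by induction on $\alpha\in\Theta$ that the term defining $\rho\alpha$ is
an atom, different from the images of the smaller atoms of $\Theta$. By the
induction hypothesis and the choice of $\Theta$, the map $\rho$ is injective on
the members of $W$ whose atoms are all smaller than $\alpha$. Only principal
$\alpha$ need be considered. Suppose that $\alpha=d_k(t)$ and that $\rho t$ is an
atom $e_{\rho k}(\cdot)$. Then $\rho t=\rho\alpha'$ for a smaller principal atom
$\alpha'=e_{k'}(t')$ with $\rho k'=\rho k$. Injectivity gives $t=\alpha'$ and
$k'=k$, contrary to $\alpha$ being an atom. The case $\alpha=e_k(t)$ is
symmetric. Injectivity on the arguments also shows that $\rho\alpha$ differs from
the image of each smaller principal atom.

It follows that $\rho$ is injective on $W$, so the disequations are preserved as
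well. The new solution involves only the polynomially many atoms of
$\rho(\Theta)$, each of which is a symbol applied to sums of earlier ones. It can
be guessed in this shared form and checked in polynomial time.
\end{proof}

\begin{applem}\label{lem:B}
Solvability of equations and disequations between elements is in NP for $\DBC$
and for $\BC_0$.
\end{applem}

\begin{proof}
Flatten the problem. For each equation $z=g(x,y)$, guess whether to replace it by
$x=h(z,y)$ or to keep it as a syntactic equation. Compute the most general
syntactic unifier in shared form, and replace its remaining variables by distinct
new constants. Accept if the values are irreducible and satisfy the disequations;
they then form a solution. Conversely, an irreducible solution is a syntactic
instance of this unifier for some guess. Irreducibility and disequations pass from
an instance to the more general terms, so that guess is accepted.
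\end{proof}

\section*{Appendix-2: Lists as Arguments of Free Symbols}

To model hashing, or a message nested inside a block, extend $\CBC$ by free
symbols that return an element and may take list arguments. Solutions are still
taken in the initial algebra. Call an atom a \emph{box} if its root symbol has a
list argument. With respect to the other symbols, $\A$ is freely generated by the
constants and the boxes.

\begin{applem}
Propositions~\ref{prop:short} and~\ref{prop:main} hold for this extension of
$\CBC$.
\end{applem}

\begin{proof}
Once the lengths are fixed, a new symbol acts as a free symbol on elements, one
for each tuple of lengths. So only the bound on lengths needs proof.

Take a solution of a standard form that includes equations $y=f(\bar U,\bar x)$
for the new symbols. Let $\alpha_1<\dots<\alpha_m$ be the values of these $y$. For
any two such equations with the same symbol, add literals recording which
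corresponding arguments are equal and which are not. Then remove these equations,
and regard all boxes as constants. Let $\B_j$ be the subalgebra generated by all
the generators except $\alpha_j,\dots,\alpha_m$, so that
$\B_1\subseteq\dots\subseteq\B_{m+1}=\A$. The solution has the property:
\begin{itemize}
\item[$(*)$] the arguments of a removed equation with value $\alpha_j$ have all
their blocks in $\B_j$.
\end{itemize}

Any solution of the remaining problem that satisfies $(*)$, and has the same
values on element variables, yields a solution of the original problem with the
same lengths. Indeed, define an endomorphism $\tau$ as follows. It fixes the
constants of the problem, and sends the other generators of $\B_1$ to distinct
further constants. For $j=1,\dots,m$ in turn, it sends $\alpha_j$ to the box built
from the images of its new arguments. By induction on $j$ and the recorded
literals, $\tau$ sends distinct generators to distinct generators. So it is
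injective, it preserves all literals, and it restores the removed equations.

It remains to preserve $(*)$ in the proof of Proposition~\ref{prop:short}. Cutting
lists does no harm, so only Case~2 of Proposition~\ref{prop:early} is at issue.
For a vertex $X$ of $G$, let $j(X)$ be the least $j$ for which $(*)$ confines a
variable of $X$ to $\B_j$, or $m+1$ if there is none. Choose as root the image in
$G''$ of a vertex with least $j(X)$. Fix any $X$ and put $j=j(X)$. The root and $X$
both have their values in $\B_j$ on $[a',T]$. We claim that all keys, and all
values at time $T$, on the path $L$ from the root to $X$ lie in $\B_j$. The new
values on $L$ then lie in $\B_j$ too, as required.

Let $\sigma$ be the automorphism that exchanges $\alpha_j,\dots,\alpha_m$ with
unused constants. A key or a value is fixed by $\sigma$ if and only if it lies in
$\B_j$. If $L$ has an edge, glue $L$ and its image $\sigma L$ at $X$. This gives a
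line of length at most $2n$, whose ends are on the same level and agree on
$[a',T]$. By Proposition~\ref{prop:key} its run is not reduced, and the failure can
only be at $X$. So the last key of $L$ is fixed by $\sigma$. By (O) or (I), so are
the values on $[a'+1,T]$ of the neighbour of $X$. Delete the last edge of $L$ and
repeat on this shorter interval. This can be continued until $L$ is exhausted,
since $T-a'-n>9(2n)^3$, and the claim follows.
\end{proof}

\end{document}
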